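\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16.45cm, textheight=21.9cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remk*}{Remark}
\numberwithin{equation}{section}

\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\cc{\mathbb{C}}

\begin{document}

\title[A short proof of MJD in $\zz{[Q_8\times C_p]}$]{A Short Proof of the Multiplicative Jordan Decomposition in $\zz[Q_8\times C_p]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime for which the order of $2$ modulo $p$ is twice an odd number. Kuo and Sun proved that the semisimple and unipotent parts of every unit of $\zz[Q_8\times C_p]$ have integer coefficients. We give a short, self-contained proof that needs no structure theorem for unit groups and no normalization of the unit. The method also covers $p=5$.
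\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $G$ be a finite group. Call an element of $\qq[G]$ semisimple when its minimal polynomial over $\qq$ is squarefree. A unit $u$ of $\qq[G]$ factors in exactly one way as $u=u_su_u=u_uu_s$ with $u_s$ semisimple and $u_u$ unipotent. If both factors belong to $\zz[G]$ whenever $u$ is a unit of $\zz[G]$, then $\zz[G]$ is said to have the multiplicative Jordan decomposition property (MJD).

The question of which groups have this property goes back to A.W.~Hales and I.B.S.~Passi \cite{HP}. The property is automatic when $\qq[G]$ has no nonzero nilpotent elements. Hales, Passi and L.E.~Wilson \cite[Theorem~29]{HPW}, \cite{HPW2} showed that any other group with MJD belongs to one of three families:
\begin{itemize}
\item[(i)] groups whose order has no prime factor larger than $3$;
\item[(ii)] certain split extensions of $C_p$, $p\geq5$, by a cyclic $2$-group or $3$-group;
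\item[(iii)] the groups $Q_8\times C_p$, where $p\geq5$ is prime and $2$ has even order modulo $p$.
\end{itemize}
In family (iii), X.-L.~Wang and Q.-X.~Zhou \cite{WZ} established MJD for $p=5$, and W.~Kuo and W.-L.~Sun \cite{KS} established it for infinitely many $p$. Later work of E.~Jespers and Sun \cite{JS} and of G.~Janssens and L.~Margolis \cite{JM} concerns the weaker nilpotent decomposition property, which holds throughout this family.

Our purpose is to give a simpler proof of the main result of \cite{KS}.

\begin{thm}[Kuo--Sun]
\label{thmMain}
Let $p$ be an odd prime such that the order of $2$ in $(\zz/p\zz)^\times$ is twice an odd number. Then $\zz[Q_8\times C_p]$ has MJD.
\end{thm}

For $p\equiv3\pmod 8$, the residue $2$ is not a square, so its order is even; the order also divides $p-1\equiv 2\pmod 4$. Dirichlet's theorem therefore gives the following. (The exact density $7/24$ of the primes in Theorem~\ref{thmMain} is computed in \cite[Theorem~6.3]{KS}.)

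\begin{cor}
The ring $\zz[Q_8\times C_p]$ has MJD for each of the infinitely many primes $p\equiv3\pmod 8$.
\end{cor}

The only earlier proof of Theorem~\ref{thmMain} known to us is that of \cite{KS}, and we keep its plan: find the nilpotent part, prove a symmetry of certain coefficients, and compare cubes modulo $2$. There, the first step rests on an explicit matrix representation, the classification of rational group algebras without nilpotent elements, and Higman's theorem on the units of $\zz[Q_8]$. For the second step, the unit is normalized using an isomorphism between unit groups of $\zz[C_p]$ and of the cyclotomic integers. Four auxiliary units are then shown to be symmetric by means of a lemma of Cliff, Sehgal and Weiss.

Two observations replace all of this. First, any unit differs from a central element by an explicit element whose square is central, and this determines its Jordan decomposition directly. Second, the image of \emph{any} unit in $\zz[G/G']$ is symmetric up to a factor from $C_p$. This factor cancels when cubes are compared, so nothing has to be normalized. Beyond linear algebra, the proof uses only the theorems of Maschke and Schur, the irreducibility of the $p$-th cyclotomic polynomial, and the multiplicativity of the quaternion norm.

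Section~\ref{sec2} finds the Jordan decomposition of a unit, and Section~\ref{sec3} completes the proof of Theorem~\ref{thmMain}. Section~\ref{sec4} is a supplement in which the same lemmas are applied to $p=5$.

\section{The Jordan Decomposition of a Unit}
\label{sec2}

Let $p$ be any odd prime and $G=Q_8\times C_p$. Write $C_p=\langle t\rangle$ and $Q_8=\langle a,b\rangle$, put $c=ab$, and let $z=a^2=b^2=c^2$ be the central involution. Set $R=\zz[C_p]$. For $\alpha\in R$ and $\zeta^p=1$, let $\alpha(\zeta)$ be the result of substituting $\zeta$ for $t$.

Given a unit $u=\sum_{g\in Q_8}f_g\,g$ of $\zz[G]$, with $f_g\in R$, define
\[
F_g=f_g+f_{gz},\qquad D_g=f_g-f_{gz}\qquad(g\in\{1,a,b,c\})
\]
and
\[
e=\frac{1-z}{2},\qquad v=(D_aa+D_bb+D_cc)\,e,\qquad N=D_a^2+D_b^2+D_c^2.
\]
The element
\[
u-v=f_1+f_zz+\frac12\sum_{g\in\{a,b,c\}}F_g\,(g+gz)
\]
is central in $\qq[G]$, because each $g+gz$ is a class sum. Since $e$ is a central idempotent with $ze=-e$, the elements $ae,be,ce$ anticommute in pairs and have square $-e$. Hence
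\[
v^2=-Ne.
\]

The following description of the nilpotent part is contained in \cite[Theorem~3.3]{KS}, where it is traced to \cite[Theorem~2.1]{WZ}. The two identities above serve in \cite{KS} for the converse statement; here they give the statement itself.

\begin{prop}
\label{propJordan}
If the unit $u$ is not semisimple, then $N=0$, $u_s=u-v$ and $u_u=1+u^{-1}v$. In particular, $u_s,u_u\in\zz[G]$ provided that $D_a,D_b,D_c\in2R$.
\end{prop}

\begin{proof}
As $\cc[G]$ is a product of matrix algebras, an element of $\qq[G]$ is semisimple exactly when it is diagonalizable in every irreducible complex representation. By Schur's lemma, central elements act as scalars in these representations, so they are semisimple.

Choose an irreducible $\rho$ for which $\rho(u)$ is not diagonalizable, and write $\rho(t)=\zeta I$. Since $u-v$ is central, $\rho(v)$ is not diagonalizable either. In particular $\rho(v)\neq0$, so $\rho(e)=I$ and $\rho(v)^2=-N(\zeta)I$. A matrix whose square is a nonzero scalar is diagonalizable, and therefore $N(\zeta)=0$. If $\zeta=1$, this forces the integers $D_a(1),D_b(1),D_c(1)$ to vanish, contrary to $\rho(v)\neq0$. So $\zeta$ is a primitive $p$-th root of unity, and
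\[
N=n(1+t+\dots+t^{p-1})\quad\text{for some }n\in\zz.
\]
Now map $\zz[G]$ to the quaternions with integer coordinates by $t\mapsto1$, $a\mapsto \mathbf i$, $b\mapsto\mathbf j$. The image $D_1(1)+D_a(1)\mathbf i+D_b(1)\mathbf j+D_c(1)\mathbf k$ of $u$ is a unit of that ring, so its norm $D_1(1)^2+N(1)$ equals $1$. Thus $0\leq N(1)=np\leq1$, which gives $n=0$ and $N=0$.

It follows that $v^2=0$. Also $v$ commutes with $u$, because $u-v$ is central. Hence $u=(u-v)(1+u^{-1}v)$ is the product of a central element and a unipotent one, as claimed. Finally, if $D_a,D_b,D_c\in2R$, then $v\in\zz[G]$.
\end{proof}

\section{$*$-Symmetry and the Proof of Theorem~\ref{thmMain}}
\label{sec3}

Let $V=Q_8/\langle z\rangle\simeq C_2\times C_2$ and $A=G/\langle z\rangle=V\times C_p$. The image of $u$ in $\zz[A]$ is the unit
\[
\bar u=F_1+F_a\bar a+F_b\bar b+F_c\bar c.
\]
Inversion of group elements extends to an automorphism $*$ of the commutative ring $\zz[A]$. It preserves $R$ and is the identity on $\zz[V]$.

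The next lemma is a form of the classical symmetry of units in commutative integral group rings (compare the Cliff--Sehgal--Weiss lemma \cite[Lemma~(2.10)]{Seh}), and we prove it by the standard sum-of-squares argument. The point is to apply that argument to all of $\bar u$ at once.

\begin{lem}
\label{lemSym}
For every unit $u$ of $\zz[G]$ there is $s\in C_p$ with $\bar u^*=s\bar u$. Consequently $F_g^*=sF_g$ for all $g\in\{1,a,b,c\}$.
\end{lem}

\begin{proof}
The element $s=\bar u^*\bar u^{-1}\in\zz[A]$ satisfies $ss^*=1$. The coefficient of $1$ in $ss^*$ is the sum of the squares of the coefficients of $s$, so $s=\pm ht^i$ for some $h\in V$ and some $i$. Under the map $\zz[A]\to\zz[V]$, $t\mapsto1$, the units $\bar u$ and $\bar u^*$ have the same image. Hence $\pm h=1$ and $s=t^i$. For the last assertion, compare the coefficients of $1,\bar a,\bar b,\bar c$.
\end{proof}

From here on, $\equiv$ between elements of an integral group ring means congruence modulo $2$. For $\alpha\in R$ we have
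\begin{equation}
\label{eqFrob}
\alpha^2\equiv\alpha(t^2).
\end{equation}
Since $t\mapsto t^2$ permutes $C_p$, it follows that squaring is injective on $R/2R$.

The comparison of cubes in the next proof is due to Kuo and Sun \cite[Lemma~4.1 and Theorem~4.4]{KS}. We have added the factor $s$.

\begin{lem}
\label{lemEven}
Let $x_1,x_2,x_3\in R$ satisfy $x_1^2+x_2^2+x_3^2=0$. Suppose that there are an odd integer $m\geq1$ and a unit $s$ of $R$ such that $x_i^{2^m}\equiv sx_i$ for $i=1,2,3$. Then $x_1,x_2,x_3\in2R$.
\end{lem}

\begin{proof}
We have
\[
(x_1+x_2+x_3)^2=2(x_1x_2+x_2x_3+x_3x_1).
\]
Injectivity of squaring gives $x_1+x_2+x_3\equiv0$. The left side then lies in $4R$, so $x_1x_2+x_2x_3+x_3x_1\equiv0$ as well. Thus $\prod_i(X-x_i)\equiv X^3-x_1x_2x_3$, and each $x_i^3$ is congruent to $x_1x_2x_3$. As $m$ is odd, $3$ divides $2^m+1$, and
\[
sx_i^2\equiv x_i^{2^m+1}\equiv(x_1x_2x_3)^{(2^m+1)/3}\qquad(i=1,2,3).
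\]
The right side does not depend on $i$. Cancelling $s$ and using injectivity of squaring again, we get $x_1\equiv x_2\equiv x_3$. Hence $x_i\equiv3x_i\equiv x_1+x_2+x_3\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Write the order of $2$ modulo $p$ as $2m$ with $m$ odd. Then $p$ divides $2^m+1$, so \eqref{eqFrob} gives $\alpha^{2^m}\equiv\alpha(t^{-1})=\alpha^*$ for all $\alpha\in R$.

Let $u$ be a unit of $\zz[G]$. If $u$ is semisimple, then $u_s=u$ and $u_u=1$. Otherwise $D_a^2+D_b^2+D_c^2=0$ by Proposition~\ref{propJordan}. Since $D_g\equiv F_g$, Lemma~\ref{lemSym} gives
\[
D_g^{2^m}\equiv F_g^*=sF_g\equiv sD_g\qquad(g\in\{a,b,c\}).
\]
By Lemma~\ref{lemEven}, $D_a,D_b,D_c\in2R$. By Proposition~\ref{propJordan}, $u_s$ and $u_u$ lie in $\zz[G]$.
\end{proof}

\begin{remk*}
When the order of $2$ modulo $p$ is divisible by $4$, no odd power of the squaring map agrees with $*$ on $R/2R$, and the argument above does not apply. Among these primes we treat only $p=5$.
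\end{remk*}

\section{The Case $p=5$}
\label{sec4}

For $p=5$ the hypothesis of Lemma~\ref{lemEven} holds with $m=1$. The reason is a norm relation for symmetric units, which in the ring $\zz[C_5]$ is also the starting point of \cite[Section~5]{KS}.

\begin{thm}[Wang--Zhou]
The ring $\zz[Q_8\times C_5]$ has MJD.
\end{thm}

\begin{proof}
By Proposition~\ref{propJordan}, it is enough to show that $D_a,D_b,D_c\in2R$ for every unit $u$ with $N=0$. Replacing $u$ by $t^ju$ multiplies each $D_g$ by $t^j$, which affects neither the assumption nor the conclusion. Taking $t^{2j}=s$ in Lemma~\ref{lemSym}, we may assume that $\bar u^*=\bar u$.

Let $\sigma$ be the automorphism of $\zz[A]$ that fixes $V$ pointwise and sends $t$ to $t^2$. Then $\sigma^2=*$, so the unit $\eta=\bar u\,\sigma(\bar u)$ is fixed by $\sigma$. This means that
\[
\eta=\alpha+\beta(1+t+t^2+t^3+t^4)\quad\text{with }\alpha,\beta\in\zz[V].
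\]
For each character $\chi$ of $A$, the value $\chi(\eta)$ is both a rational integer and an algebraic unit, so it is $\pm1$. Let $\chi_0$ be the character that agrees with $\chi$ on $V$ and is trivial on $C_5$. The integer $\chi(\eta)$ differs by a multiple of $5$ from $\chi_0(\eta)=\chi_0(\bar u)^2=1$. Hence $\chi(\eta)=1$ for all $\chi$, that is, $\sigma(\bar u)=\bar u^{-1}$.

The element $w=F_1+F_a+F_b+F_c$ is the image of $\bar u$ under $V\to1$, so it is a unit of $R$. As $V$ has exponent $2$, we have $\bar u^2\equiv w^2$, and therefore $\sigma(\bar u)=\bar u^{-1}\equiv w^{-2}\bar u$. Comparing coefficients and using \eqref{eqFrob}, we obtain
\[
D_g^2\equiv\sigma(F_g)\equiv w^{-2}F_g\equiv w^{-2}D_g\qquad(g\in\{a,b,c\}).
\]
Lemma~\ref{lemEven}, with $m=1$ and $s=w^{-2}$, finishes the proof.
\end{proof}

\end{document}
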